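\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\findim}{fin.dim}
\DeclareMathOperator{\gldim}{gl.dim}

\title[A short proof of the MacQuarrie--Naves theorem]
{A short proof of the MacQuarrie--Naves theorem on finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B\subseteq A$ be finite dimensional algebras such that $A/B$ has finite
projective dimension $n$ as a $B$-bimodule. MacQuarrie and Naves proved that
$B$ has finite finitistic dimension if $A$ does. We give a short proof. One
exact sequence shows that induction from $B$ to $A$ preserves the higher Tor
groups between $n$-th syzygies, and the bound $\findim B\le\findim A+2n$
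follows at once. We also show that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Algebras are finite dimensional over an arbitrary field $k$, subalgebras are
unital, and $B^e=B\otimes_kB^{\mathrm{op}}$. The finitistic dimension
$\findim B$ is the supremum of the finite projective dimensions of finitely
generated left $B$-modules. We give a new proof of the following result.

\begin{theorem}[MacQuarrie--Naves {\cite[Theorem 1.1 and its proof]{MN}}]
\label{main}
Let $B\subseteq A$ be algebras and let $n\ge0$ be an integer with
$\pd_{B^e}(A/B)\le n$. Then
\[
\findim B\le\findim A+2n .
\]
In particular, if $\findim A$ is finite, then so is $\findim B$.
\end{theorem}

\subsection*{Previous work}
Iusenko and MacQuarrie \cite{IM} proved the finiteness statement under
additional hypotheses. Cibils, Lanzilotta, Marcos and Solotar
\cite[Theorem 4.2]{CLMS} proved its analogue for global dimension when $A/B$
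is projective on one side. The proof in \cite{MN} combines their method with
passage to a syzygy. To my knowledge it is the simplest existing proof of
Theorem~\ref{main}.

Two later results overlap with the theorem. Giatagantzidis
\cite[Theorem A]{G} proved that $\findim B\le\findim A+\pd A_B$ if
$\rad B\subseteq\rad A$, which holds when $A$ is basic. Kostas
\cite[\S2.6]{K} proved the finiteness statement for the \emph{big} finitistic
dimension, without a bound. His proof uses purity in triangulated categories
and a theorem of Oppermann, Psaroudakis and Stai
\cite[Proposition 3.7]{OPS}, by which induction is fully faithful on
singularity categories.

\subsection*{What is new}
The main contribution is the proof in Section~\ref{proof}. Its starting point
is that \emph{the tensor product over $k$ of two $n$-th syzygies is an $n$-th
syzygy over $B^e$}. This lets us replace the chain of estimates in \cite{MN}
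by one isomorphism of Tor groups (Proposition~\ref{tor}). The proof uses only
the basic properties of Tor and of minimal resolutions, and none of the
results cited above.

The later sections are not needed for the proof. Section~\ref{compare}
compares it with the original. Section~\ref{sharp} shows that the bound is
attained for all $n\ge1$ and all finite values of $\findim A$, which appears
to be new. Section~\ref{variants} extends the bound to the setting of
\cite{K}.

\section{The proof}\label{proof}

Call a module $N$ an \emph{$n$-th syzygy} if it has a coresolution, that is,
an exact sequence $0\to N\to E^0\to E^1\to\cdots$, in which
$E^0,\dots,E^{n-1}$ are projective. Projective modules are examples, and so
are the usual syzygies $\Omega^nL$, taken in minimal projective resolutions.
By dimension shifting, such an $N$ satisfies $\Tor_i(N,W)=0$ for all $i\ge1$
whenever $\pd W\le n$.

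For a right $B$-module $X$ and a left $B$-module $M$, we make $X\otimes_kM$
a right $B^e$-module by $(x\otimes m)(b\otimes c)=xb\otimes cm$. Then
$X\otimes_BW\otimes_BM=(X\otimes_kM)\otimes_{B^e}W$ for each $B$-bimodule
$W$. Tensor products of complexes are total complexes.

\begin{proposition}\label{tor}
Suppose that $\pd_{B^e}(A/B)\le n$. Let $X_B$ and ${}_BM$ be $n$-th syzygies,
with projective resolutions $F$ and $P$. Then $F\otimes_BA$ and $A\otimes_BP$
are projective resolutions of the $A$-modules $X\otimes_BA$ and
$A\otimes_BM$, and
\[
\Tor^B_i(X,M)\cong\Tor^A_i(X\otimes_BA,\;A\otimes_BM)\qquad(i\ge1).
\]
\end{proposition}

\begin{proof}
Over a field, a tensor product of (co)resolutions is a (co)resolution. The
tensor product over $k$ of a right and a left projective $B$-module is
projective over $B^e$. Hence $X\otimes_kM$ is an $n$-th syzygy over $B^e$,
with projective resolution $F\otimes_kP$.

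Applying $F\otimes_B-\otimes_BP$ to $0\to B\to A\to A/B\to0$ gives an exact
sequence of complexes
\[
0\to F\otimes_BP\to(F\otimes_BA)\otimes_A(A\otimes_BP)
\to(F\otimes_kP)\otimes_{B^e}(A/B)\to0 .
\]
The last complex has homology $\Tor_i^{B^e}(X\otimes_kM,A/B)$, which vanishes
for $i\ge1$. Therefore
\begin{equation}\label{key}
\Tor_i^B(X,M)\cong H_i\bigl((F\otimes_BA)\otimes_A(A\otimes_BP)\bigr)
\qquad(i\ge1).
\end{equation}
The special case $X=F=B$ of \eqref{key} says that $A\otimes_BP$ is exact in
positive degrees. The case $M=P=B$ says the same of $F\otimes_BA$. So these
complexes of projective $A$-modules are the asserted resolutions, and the
right side of \eqref{key} is the asserted Tor group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $d=\findim A$ is finite. Let $L$ be a finitely generated
left $B$-module of finite projective dimension. Put $J=\rad B$,
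$X=\Omega^n(B/J)_B$ and $M=\Omega^nL$. By Proposition~\ref{tor}, the finitely
generated $A$-module $A\otimes_BM$ has a finite projective resolution, so its
projective dimension is at most $d$. Dimension shifting and
Proposition~\ref{tor} give
\[
\Tor^B_{2n+d+1}(B/J,L)\cong\Tor^B_{d+1}(X,M)
\cong\Tor^A_{d+1}(X\otimes_BA,\;A\otimes_BM)=0 .
\]
The group on the left is the top of the term of degree $2n+d+1$ in the
minimal projective resolution of $L$. Hence $\pd_BL\le2n+d$.
\end{proof}

\section{Comparison with the original proof}\label{compare}

The proof in \cite{MN} rests on five lemmas. With $M$ a suitable syzygy of
$L$, it proceeds as follows.
\begin{enumerate}
\item[(a)] Bound the left and right projective dimensions of $A/B$ and of $A$
over $B$ (Remark 3.2).
\item[(b)] Show that $0\to M\to A\otimes_BM\to(A/B)\otimes_BM\to0$ is exact.
\item[(c)] Show that $\pd_A(A\otimes_BM)$ is finite (Lemmas 2.1 and 2.3).
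\item[(d)] Bound $\pd_B(A\otimes_BM)$ by a change-of-rings inequality
(Lemma 2.4).
\item[(e)] Bound $\pd_B((A/B)\otimes_BM)$ by showing that a bimodule
resolution of $A/B$ stays exact and has projective terms after tensoring with
$M$ (Lemmas 2.1 and 2.5).
\item[(f)] Combine the bounds using the inequalities for projective
dimensions in a short exact sequence (Lemma 2.2).
\end{enumerate}
In Section~\ref{proof} the hypothesis on $A/B$ is used once, to obtain
\eqref{key}. Step (c) is the case $X=B$ of that formula and needs no argument
of its own. The four estimates (a), (d), (e) and (f) are not needed. The
conclusion is also more precise, since it computes every $\Tor_i^B$ with
$i>2n$ as a Tor group over $A$.

The idea of passing to a syzygy before inducing is retained from \cite{MN}.
Writing $X\otimes_BW\otimes_BM$ as a tensor product over $B^e$ is classical
\cite[Chapter IX]{CE}; see \cite[\S2]{HQW} for a recent use of it in testing
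bimodules against pairs of one-sided modules. Proposition~\ref{tor} can be
viewed as an elementary Tor counterpart of the theorem of \cite{OPS}
mentioned above.

\section{The bound is optimal}\label{sharp}

When $\rad B\subseteq\rad A$, the result of \cite{G} replaces $2n$ by $n$. In
general no improvement is possible.

\begin{proposition}
For every field $k$ and all integers $n\ge1$ and $d\ge0$, there is an
extension $B\subseteq A$ with $\pd_{B^e}(A/B)=n$, $\findim A=d$ and
$\findim B=d+2n$.
\end{proposition}

\begin{proof}
Let $\Lambda_m$ be the path algebra of $0\to1\to\cdots\to m$ modulo all paths
of length two. It has a basis of idempotents $e_0,\dots,e_m$ and arrows
$a_i=e_ia_ie_{i-1}$ for $1\le i\le m$. Let $S_j$ be the top of $e_j\Lambda_m$.
Then $S_0$ is projective and $\Omega S_j\cong S_{j-1}$ for $j\ge1$. Thus
$\pd S_j=j$ and $\findim\Lambda_m=\gldim\Lambda_m=m$. Put $m=d+2n$ and
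$B=\Lambda_m$.

For $0\le j\le n$, the span $K_j$ of $e_0,\dots,e_{j-1},a_1,\dots,a_j$ is an
ideal of $B$, with $K_0=0$. For $j<n$, the bimodule $K_{j+1}/K_j$ has basis
$e_j,a_{j+1}$ and is isomorphic to $Be_j\otimes_kS_j$, so it has projective
dimension at most $j$. Hence $\pd_{B^e}K_n\le n-1$. The same holds for the
image $K'$ of $K_n$ under the anti-automorphism $e_j\mapsto e_{m-j}$,
$a_i\mapsto a_{m+1-i}$. The ideal $K'$ is spanned by the $e_i$ and $a_i$ with
$i>n+d$. So $K=K_n\oplus K'$ satisfies
\[
\pd_{B^e}K\le n-1,\qquad B/K\cong\Lambda_d .
\]

Let $I=\{1,\dots,n\}\cup\{n+d+1,\dots,m\}$. For $i\in I$ define a unital
homomorphism $\rho_i\colon B\to M_2(k)$ by
\[
e_{i-1}\mapsto E_{11},\qquad e_i\mapsto E_{22},\qquad a_i\mapsto E_{21},
\]
sending the other basis elements to zero. Through $\rho_i$, the algebra
$M_2(k)$ is a projective $B$-bimodule. Indeed, $Be_{i-1}$ has basis
$e_{i-1},a_i$ and $e_iB$ has basis $e_i,a_i$, and the bimodule map
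\[
Be_{i-1}\otimes_ke_iB\to M_2(k),\qquad
x\otimes y\mapsto\rho_i(x)E_{12}\rho_i(y),
\]
takes the four basis tensors to the four matrix units.

Put $W=\prod_{i\in I}M_2(k)$ and $A=B/K\times W$. Then
$\findim A=\gldim A=d$. The map $(\rho_i)\colon B\to W$ is injective on $K$,
since it records the coefficient of each basis element of $K$. Together with
the projection onto $B/K$, it therefore embeds $B$ in $A$, and we obtain an
exact sequence of bimodules
\[
0\to K\to W\to A/B\to0 .
\]
As $W$ is projective, $\pd_{B^e}(A/B)\le n$. Since $\findim B=d+2n$,
Theorem~\ref{main} forces equality.
\end{proof}

\section{Two variants}\label{variants}

\subsection*{Other dimensions}
The inequality of Theorem~\ref{main} also holds for the big finitistic
dimension and for the global dimension (for the latter, see also \cite{MN}).
For the first, drop the assumption that $L$ is finitely generated.
Proposition~\ref{tor} does not use it, and since $J$ is nilpotent, minimal
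resolutions still exist and nonzero modules have nonzero tops. For the
second, take $d=\gldim A$ and drop the assumption that $\pd_BL$ is finite.

\subsection*{Homomorphisms}
Kostas \cite[\S2.6]{K} allows any algebra homomorphism $f\colon B\to A$ whose
cone is a perfect complex of $B$-bimodules. Equivalently, there are an
integer $n\ge1$ and an exact sequence of finite dimensional $B$-bimodules
\[
0\to Y\to B\oplus Q\xrightarrow{(f,\,g)}A\to0,
\qquad Q\text{ projective},\quad\pd_{B^e}Y\le n-1 .
\]
Under this hypothesis, Proposition~\ref{tor} and all three inequalities hold
with the same $n$. In particular we recover Kostas's conclusion for such
homomorphisms, now with a bound.

Only \eqref{key} needs to be checked. It says that
$\Tor_i^{B^e}(N,B)\cong\Tor_i^{B^e}(N,A)$ for $i\ge1$, where $N$ is the
$n$-th syzygy $X\otimes_kM$. Take all tensor products and Tor groups over
$B^e$. We have $\Tor_i(N,Y)=0=\Tor_i(N,Q)$ for $i\ge1$. By the long exact
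sequence, it suffices to show that
$u\colon N\otimes Y\to N\otimes(B\oplus Q)$ is injective. Embed $N$ in a
projective module $E$ such that $E/N$ is an $(n-1)$-th syzygy. Then
$\Tor_1(E/N,Y)=0$, so both maps in
\[
N\otimes Y\to E\otimes Y\to E\otimes(B\oplus Q)
\]
are injective. Their composite factors through $u$, so $u$ is injective.

\end{document}
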